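\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Twisted involutions and real symplectic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every complex dimension greater than one, real symplectic
hypersurfaces of a fixed degree in projective space can have infinitely many
topological types. Hence the symplectic and algebraic versions of Hilbert's
sixteenth problem have different answers in these dimensions. In particular,
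the quintic threefold, and Fano hypersurfaces of every degree at least three,
carry infinitely many anti-symplectic involutions whose fixed loci are pairwise
not homotopy equivalent. The examples are obtained by twisting an involution
of a fibration by a diffeomorphism that it reverses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of result}

Equip $\C P^{n+1}$ with the Fubini--Study form. By a \emph{real symplectic
hypersurface of degree $d$} we mean a closed symplectic submanifold
$X\subset\C P^{n+1}$ that is invariant under complex conjugation and is
isotopic, through symplectic submanifolds, to a nonsingular complex
hypersurface of degree $d$. The isotopy need not respect conjugation. The
\emph{real part} of $X$ is
\[
\R X=X\cap\R P^{n+1}.
\]
Nonsingular real algebraic hypersurfaces are examples. For given $n$ and $d$,
their real parts fall into finitely many isotopy classes. We prove that this
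finiteness fails in the symplectic category for every $n\ge2$.

\begin{thm}\label{tm:main}
Assume one of the following:
\begin{itemize}
\item[(i)] $d\ge6$ is even and $n\ge3$;
\item[(ii)] $d\ge5$ is odd, and $n=3$ or $n\ge5$;
\item[(iii)] $d=4$ and $n\ge5$;
\item[(iv)] $d=3$, and $n=7$ or $n\ge9$.
\end{itemize}
Then the real parts of the real symplectic hypersurfaces of degree $d$ in
$\C P^{n+1}$ represent infinitely many homotopy types.
\end{thm}

When $n=2$, the Smith inequality leaves only finitely many possibilities for
the abstract surface $\R X$. Its embedding can still vary.

\begin{thm}\label{tm:surf}
Let $d\ge8$ be even. There is an infinite sequence of real symplectic surfaces
of degree $d$ in $\C P^3$ whose real parts each consist of $d/2$ tori, such
that no homeomorphism of $\R P^3$ carries one of these real parts to another.
\end{thm}

Let $X_{n,d}\subset\C P^{n+1}$ be the Fermat hypersurface of degree $d$, with
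the restriction $\omega$ of the Fubini--Study form. By Moser's theorem, every
real symplectic hypersurface $X$ of degree $d$ is symplectomorphic to
$X_{n,d}$. It therefore determines an anti-symplectic involution of $X_{n,d}$
with fixed locus $\R X$.

\begin{cor}\label{cor:inv}
For $n$ and $d$ as in Theorem~\ref{tm:main}, $(X_{n,d},\omega)$ has an infinite
sequence of anti-symplectic involutions such that
\begin{itemize}
\item[(i)] their fixed loci are pairwise not homotopy equivalent;
\item[(ii)] none of them is anti-holomorphic for any integrable complex
structure compatible with $\omega$.
\end{itemize}
\end{cor}

For the quintic threefold, the fixed loci can be taken to be rational homology
spheres. See Section~\ref{sec:ex}.

\subsection{Symplectic versus algebraic}

These results answer two questions that compare real symplectic topology with
real algebraic geometry.

\subsubsection{Hilbert's sixteenth problem}

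The classical problem asks for the topological types of nonsingular real
hypersurfaces of a given degree. Many of the known restrictions use little more
than the existence of a complexification, which led Viro to introduce flexible
curves \cite{Vi}. The symplectic version of the problem asks whether real
symplectic, or pseudoholomorphic, hypersurfaces realize any types beyond the
algebraic ones.

Most work has concerned curves. Fiedler-Le Touz\'e and Orevkov found an affine
pseudoholomorphic sextic with no algebraic counterpart \cite{FO}. Orevkov later
found nonsingular pseudoholomorphic curves in $\R P^2$ whose complex
orientations are not algebraically realizable \cite{O2}. For curves, however,
Harnack's bound allows only finitely many types in each degree. In higher
dimensions, Gayet \cite{Gay} proved a real version of Donaldson's existence
theorem for symplectic hypersurfaces \cite{Do}. We know of no earlier example,
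with $n\ge2$, of a real symplectic hypersurface of projective space whose real
part is not realized algebraically in the same degree. In
Theorems~\ref{tm:main} and~\ref{tm:surf}, all but finitely many of the types
are of this kind.

\subsubsection{Real structures}

One can also ask whether an anti-symplectic involution of a projective manifold
must come from a real structure. Kharlamov and Shevchishin classified
anti-symplectic involutions of rational symplectic four-manifolds up to
deformation \cite{KS}. Kim classified the fixed loci in $\C P^2$ up to
Hamiltonian isotopy, and showed that in a closed symplectic manifold any two
fixed loci are cobordant \cite{Kim}. The question whether every anti-symplectic
involution is Hamiltonian isotopic to a real structure is raised in \cite{DP},
in the setting of toric del Pezzo surfaces. Corollary~\ref{cor:inv} gives a
negative answer for Fano and Calabi--Yau manifolds of higher dimension.

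Casta\~no-Bernard, Matessi and Solomon \cite{CMS} constructed anti-symplectic
involutions by purely symplectic means, including one on a manifold
homeomorphic to the quintic. They did not compare their involutions with real
structures. Their method of making new involutions from old ones is our
starting point.

\subsection{Idea of proof}

In \cite{CMS}, an involution $\phi$ of a Lagrangian fibration is defined on the
regular part and extended over the singular fibers. It is then composed with a
fiberwise translation $t$. Because $\phi t\phi=t^{-1}$, the composition $t\phi$
is again an involution. Taking $t$ to be a square only conjugates $\phi$, so it
is translations modulo squares that can change the fixed locus.

We apply this twisting to Lefschetz fibrations, where a braid group takes the
place of the abelian group of translations. Let $f:\C^m\to\C$ be a polynomial
and let $\rho(u)=-\bar u$. The hypersurface
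\[
\{(x,y)\in\C^m\times\C^m : f(x)=\rho(f(\bar y))\}
\]
fibers over $\C$, and the involution $(x,y)\mapsto(\bar y,\bar x)$ covers
$\rho$. For a compactly supported diffeomorphism $\psi$ of $\C$, put
$t=\psi^{-1}\rho\psi\rho$. Then $\rho t\rho=t^{-1}$, and replacing $\rho$ by
$t\rho$ gives the equation
\[
\psi(f(x))+\overline{\psi(f(\bar y))}=0 .
\]
This equation still defines a symplectic submanifold, however far $\psi$ is
from being holomorphic. If we forget the involution, the twist can be undone,
because the critical values of the two summands can be moved past each other in
the plane. In an equivariant isotopy, a critical value that crosses the
imaginary axis collides with its reflection. So the real part records which
Lefschetz thimbles $\psi$ has carried across the axis. We carry a single
thimble across, and choose it to create a large amount of torsion in homology.

Several ingredients are borrowed. The test for a zero set to be symplectic is
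Donaldson's \cite{Do}. Fiber products over $\C$ were used to produce Lagrangian
spheres in \cite{STY}, and braiding was used to produce symplectic curves in
\cite{ADK}. The links in the proof of Theorem~\ref{tm:surf} arise as in
Rudolph's work on quasipositive braids \cite{Ru}, which Orevkov brought into
real algebraic geometry \cite{O1}. Our supply of thimbles is an explicit
instance of the infiniteness of distinguished bases studied by Ebeling
\cite{Eb}.

\subsection{Cases that are not covered}

Our method gives nothing for plane curves. We also make no claim for the pairs
$(n,d)$ omitted above, such as cubic and quartic threefolds, or surfaces and
fourfolds of odd degree.

\section{Lefschetz fibrations}\label{sec:lef}

\subsection{Thimbles}

Fix $d\ge3$ and let $F(x)=x_1^d+\dots+x_m^d$. Compactify $\C^m$ to a closed
ball $\B$ by adding the sphere of real directions, and set
\[
E^\pm=\{x\in\partial\B:\pm\re F(x)\ge0\},\qquad
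\Lambda^\pm=H_m(\B,E^\pm)\cong\widetilde H_{m-1}(E^\pm).
\]
Each $E^\pm$ has the homotopy type of the Milnor fiber of $F$, a wedge of
$\mu=(d-1)^m$ spheres of dimension $m-1$. By Alexander duality, the
intersection pairing $\Lambda^+\times\Lambda^-\to\Z$ is perfect. We write it as
a dot. The map $\iota(x)=-x$ preserves each lattice $\Lambda^\pm$ if $d$ is
even, and exchanges them if $d$ is odd.

For $m=1$ we write $V^\pm$ in place of $\Lambda^\pm$. In this case $E^+$
consists of $d$ arcs, whose midpoints we label $[0],\dots,[d-1]$ in cyclic
order. The midpoints of the arcs of $E^-$ get the half-integer labels. The
lattices are generated by chords $[j]-[i]$, the pairing counts crossings of
chords, and $\iota$ adds $d/2$ to each label modulo $d$. For general $m$, the
Thom--Sebastiani isomorphism
\[
\Lambda^\pm\cong(V^\pm)^{\otimes m}
\]
respects $\iota$, and respects the pairing up to an overall sign.

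Let $f$ be the sum of $F$ and a generic polynomial of lower degree. It has
$\mu$ nondegenerate critical points, with distinct critical values
$u_1,\dots,u_\mu$. After subtracting a constant, we assume $\re u_j<0$ for all
$j$. For large $T$, the closure of $\{\pm\re f\ge T\}$ in $\B$ deformation
retracts onto $E^\pm$. Indeed, after rescaling $x$, it is a small perturbation
of the closure of $\{\pm\re F\ge1\}$.

A \emph{vanishing path} is an embedded path from a critical value to infinity
that avoids the other critical values and ends in a horizontal ray pointing to
the right. Its Lefschetz thimble, truncated at $\re f=T$, defines a class in
$\Lambda^+$ up to sign. We call such classes \emph{thimbles}. A \emph{system}
is the list of thimbles of pairwise disjoint vanishing paths, ordered by the
heights of their rays. Deleting members or changing their signs gives another
system.

We use the following classical facts, due to Picard--Lefschetz, Pham and
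Gabrielov. See \cite[Chapter 2]{AGV} and \cite{Ga}.

\begin{prop}\label{pr:pl}
With suitable sign and ordering conventions, the Seifert form $\chi$ on
$\Lambda^+$ has the following properties.
\begin{itemize}
\item[(a)] In a system $(\delta_1,\dots,\delta_p)$ we have
$\chi(\delta_i,\delta_i)=1$, and $\chi(\delta_j,\delta_i)=0$ for $i<j$.
Replacing an adjacent pair $(\delta,\delta')$ by either of
\[
(\delta'-\chi(\delta,\delta')\delta,\ \delta),\qquad
(\delta',\ \delta-\chi(\delta,\delta')\delta')
\]
gives another system.
\item[(b)] For $m=1$, the chords $e_i=[i]-[i-1]$ form a system
$(e_1,\dots,e_{d-1})$, with $\chi(e_i,e_{i+1})=-1$ and $\chi(e_i,e_j)=0$ for
$j>i+1$.
\item[(c)] For general $m$, the form $\chi$ is the tensor power of the form on
$V^+$. The $m$-fold tensor products of the members of a system of length $d-1$
in $V^+$, in lexicographic order, form a system in $\Lambda^+$.
\end{itemize}
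\end{prop}

\subsection{An infinite family of thimbles}

The next lemma is the familiar action of a Coxeter element of type
$\widetilde D_4$.

\begin{lem}\label{lem:star}
Let $(Z,M_1,\dots,M_4)$ be a system with $\chi(Z,M_i)=-1$ for all $i$ and
$\chi(M_i,M_j)=0$ for $i\ne j$. Put $\nu=2Z+\sum_iM_i$. Then $Z-k\nu$ is a
thimble for every $k\ge0$.
\end{lem}

\begin{proof}
Move $Z$ to the right end by the second move of
Proposition~\ref{pr:pl}(a). The result is $(M_1,\dots,M_4,Z')$, where
$Z'=Z+\sum_iM_i=\nu-Z$. Now $\chi(M_i,Z')=1$, so moving each $M_i$ to the right
of $Z'$ gives $(Z',M_1-Z',\dots,M_4-Z')$. After changing all signs, we have the
system
\[
(Z-\nu,\ Z'-M_1,\ \dots,\ Z'-M_4).
\]
It satisfies the hypotheses of the lemma, and
$-2Z'+\sum_i(Z'-M_i)=\nu$. The claim follows by induction.
\end{proof}

For a thimble $\delta$, define the abelian group
\begin{equation}\label{eq:gamma}
\Gamma(\delta)=
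\begin{cases}
\Lambda^+/(\Z\delta+\Z\,\iota\delta),& d\text{ even},\\
\Z/(\delta\cdot\iota\delta),& d\text{ odd}.
\end{cases}
\end{equation}
From now on we take
\begin{equation}\label{eq:m}
m=2\ \text{ if } d\ge5,\qquad m=3\ \text{ if } d=4,\qquad m=4\ \text{ if } d=3.
\end{equation}

\begin{prop}\label{pr:tors}
For each $k\ge3$ there is a thimble $\delta_k$ such that the order of the
torsion subgroup of $\Gamma(\delta_k)$ is divisible by $k$. If $d\ge5$ is odd,
then $\Gamma(\delta_k)\cong\Z/2k^2$.
\end{prop}

\begin{proof}
Let $l=\lfloor d/2\rfloor$, and put
\[
a=e_1+\dots+e_l=[l]-[0],\qquad b'=e_{l+1}.
\]
For $d\ge4$ we also put
\[
b=\begin{cases}-(e_1+e_2),& d\ge6\text{ even},\\ -e_1,&\text{otherwise}.\end{cases}
\]
Moving $e_l$ to the left end gives the system
$(a,e_1,\dots,e_{l-1},e_{l+1},\dots,e_{d-1})$. For even $d\ge6$, we further
replace $(e_1,e_2)$ by $(e_1+e_2,e_1)$. In every case we obtain a system of
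length $d-1$ that begins with $a$ and contains $b'$ and, if $d\ge4$, $-b$. By
Proposition~\ref{pr:pl}(b),
\[
\chi(a,b)=\chi(a,b')=-1,\qquad
\chi(b,a)=\chi(b',a)=\chi(b,b')=\chi(b',b)=0.
\]
We write tensor products as words. Let $Z=a^{\otimes m}$, and let the four
classes $M_i$ be
\[
\begin{array}{ll}
ba,\quad b'a,\quad ab,\quad ab' & \text{if } d\ge5,\\
baa,\quad b'aa,\quad aba,\quad aab & \text{if } d=4,\\
-b'b'aa,\quad -aab'b',\quad -b'ab'a,\quad -ab'ab' & \text{if } d=3.
\end{array}
\]
By Proposition~\ref{pr:pl}(c), these classes, suitably ordered, satisfy the
hypotheses of Lemma~\ref{lem:star}. Define $\delta_k=Z-k\nu$. For $d\ge5$ we
have
\[
\nu=pa+ap,\qquad\text{where } p=a+b+b'.
\]

\emph{Odd degree.} The form $\langle v,v'\rangle=v\cdot\iota v'$ on $V^+$ is
skew-symmetric, since $\iota$ is an orientation-preserving involution of the
disk. Up to sign, $\delta\cdot\iota\delta$ is computed by its $m$-th tensor
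power.

Let $d\ge5$. The chord $p=[l+1]-[1]$ crosses the chord
$\iota a=[d-\frac12]-[l+\frac12]$, so $\langle p,a\rangle=\pm1$. In the
expansion of $\delta_k\cdot\iota\delta_k$, only the two terms pairing $pa$ with
$ap$ survive, and they are equal. Hence
$\delta_k\cdot\iota\delta_k=\pm2k^2$.

Let $d=3$. Then $\langle a,b'\rangle=\pm1$, and two words pair nontrivially only
if they differ in every position. Among $Z,M_1,\dots,M_4$ there are four such
ordered pairs, each with value $\langle a,b'\rangle^2\langle b',a\rangle^2=1$.
Hence $\delta_k\cdot\iota\delta_k=\pm4k^2$.

\emph{Even degree.} Here $\iota a=-a$, so $\iota Z=\epsilon Z$ with
$\epsilon=(-1)^m$. Put $\xi=\iota\nu-\epsilon\nu$. We first check that
$\xi\ne0$. For $d\ge6$, we have $p=[l+1]-[2]$ and $\xi=-(qa+aq)$, where
\[
q=p+\iota p=[l+1]-[2]+[1]-[l+2]\ne0.
\]
For $d=4$, we have $\iota b=-b'$ and $\xi=a(b-b')a+aa(b-b')$. This is nonzero
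because $a,b,b'$ are independent.

Since $\iota\delta_k-\epsilon\delta_k=-k\xi$, the group $\Gamma(\delta_k)$ is
the quotient of $\Lambda^+/\Z\delta_k$ by the class of $k\xi$. The group
$\Lambda^+/\Z\delta_k$ is free, because $\chi(\delta_k,\delta_k)=1$. So it
suffices to show that $\xi$ is not a multiple of $\delta_k$. If it were, the
identity $\iota\xi=-\epsilon\xi$ would give $\iota\delta_k=-\epsilon\delta_k$,
that is,
\[
2Z=k(\nu+\epsilon\,\iota\nu).
\]
This is impossible for $k\ge3$, as $Z$ is primitive.
\end{proof}

\section{Existence of twisted hypersurfaces}\label{sec:tw}

\subsection{From affine to projective space}

Equip $\C^{n+1}$ with a constant K\"ahler metric and an antilinear isometric
involution $\phi$. In suitable linear coordinates, these are the standard metric
and complex conjugation. On complex-valued covectors, consider the Hermitian
form determined by
\[
h(\alpha)=|\alpha^{1,0}|^2-|\alpha^{0,1}|^2 .
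\]
For a smooth function $\Phi:\C^{n+1}\to\C$, the quantity $h(d\Phi)$ is a nonzero
constant multiple of the Poisson bracket $\{\re\Phi,\im\Phi\}$. Thus, wherever
$h(d\Phi)>0$, the zero set of $\Phi$ is cut out transversally and is
symplectic.

\begin{lem}\label{lem:close}
Let $\Phi_t$, $t\in[0,1]$, be a smooth family of functions on $\C^{n+1}$, and let
$D$ be a closed ball. Suppose that:
\begin{itemize}
\item[(i)] outside $D$, each $\Phi_t$ is a polynomial of degree $d$ whose
projective zero set is nonsingular outside $D$;
\item[(ii)] $h(d\Phi_t)>0$ at every zero of $\Phi_t$ in $D$;
\item[(iii)] $\Phi_0$ is a polynomial, and $\Phi_1\circ\phi=\overline{\Phi_1}$.
\end{itemize}
Then a real dilation of $\C^{n+1}$ carries the closure of $\{\Phi_1=0\}$ to a
real symplectic hypersurface of degree $d$.
\end{lem}

\begin{proof}
The closures $X_t$ of the zero sets form a smooth family of submanifolds of
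$\C P^{n+1}$. Let $\omega_\varepsilon$ be $\varepsilon^{-2}$ times the pull-back
of the Fubini--Study form under dilation by $\varepsilon>0$. As
$\varepsilon\to0$, it converges on $D$ to a positive multiple of the flat form.
By (ii) and compactness, for small $\varepsilon$ every $X_t$ is
$\omega_\varepsilon$-symplectic in $D$. Outside $D$ it is complex, and hence
symplectic. Dilations commute with $\phi$, so the lemma follows from (iii).
\end{proof}

\subsection{The twisted equation}\label{ssec:eq}

Let $n$ and $d$ be as in Theorem~\ref{tm:main}, let $m$ be given by
\eqref{eq:m}, and put $r=n+1-2m$. The hypotheses of the theorem say precisely
that $r\ge0$, and that $r\ne1$ if $d$ is odd.

For $r>0$, we choose a real form $G(z_1,\dots,z_r)$ of degree $d$ whose only
complex critical point is the origin. We take it to be a small generic
perturbation of
\[
-\Big(\sum z_i^2\Big)^{d/2}\quad(d\text{ even}),\qquad
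z_1(z_1^2-z_2^2-\dots-z_r^2)\Big(\sum z_i^2\Big)^{(d-3)/2}\quad(d\text{ odd}).
\]
These forms vanish transversally on $S^{r-1}$. Therefore the set
\[
U_G=\{z\in S^{r-1}:G(z)>0\}
\]
is empty for even $d$ and disconnected for odd $d$. If $r=0$, put $G=0$ and
$U_G=\varnothing$.

Let $\delta$ be the thimble of a vanishing path $\gamma$, starting at $u_1$,
say. Choose a compactly supported isotopy $\psi_s$ of $\C$ from $\psi_0=\id$ to
$\psi_1=\psi$ such that:
\begin{itemize}
\item $\psi(\gamma)$ is a horizontal ray in $\{\re u>0\}$;
\item $\re\psi(u_j)<0$ for $j\ne1$;
\item the numbers $\im\psi(u_j)$ are distinct.
\end{itemize}
To find one, first slide $\gamma$ along itself into its final ray. Then move the
other critical values within the complement of that ray.

Write $w=(x,y,z)\in\C^m\times\C^m\times\C^r$ and
$\phi(w)=(\bar y,\bar x,\bar z)$. For any function $g$, set
$g^*(y)=\overline{g(\bar y)}$. Fix a smooth function
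$\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
For large $R$, define
\begin{equation}\label{eq:Phi}
\Phi(w)=\psi_s(f(x))+\psi_s^*(f^*(y))+2G(z),\qquad s=\theta(|w|/R).
\end{equation}

\begin{prop}\label{pr:sympl}
For large $R$, the closure of $\{\Phi=0\}$ is, after a dilation, a real
symplectic hypersurface $X(\delta)$ of degree $d$.
\end{prop}

\begin{proof}
The numbers $\psi_t(u_i)+\overline{\psi_t(u_j)}$ are nonzero for $t=0$ and for
$t=1$. By general position in $[0,1]\times\C$, there is a smooth path $\eta$ in
$\C$ with $\eta(0)=\eta(1)=0$ such that
\begin{equation}\label{eq:eta}
\psi_t(u_i)+\overline{\psi_t(u_j)}+\eta(t)\ne0\qquad\text{for all } i,j,t.
\end{equation}
We apply Lemma~\ref{lem:close} to the ball of radius $2R$ and the family
\[
\Phi_t(w)=\psi_{ts}(f(x))+\psi^*_{ts}(f^*(y))+2G(z)+\eta(t).
\]
Put
\[
N(w)^2=|df(x)|^2+|df^*(y)|^2+|dG(z)|^2 .
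\]
The leading form $F(x)+F(y)+2G(z)$ has an isolated critical point. Hence
$N(w)\to\infty$ as $|w|\to\infty$, and condition (i) holds for large $R$.
Condition (iii) is immediate.

To check (ii), write $d\Phi_t=\alpha+\alpha'$. Here $\alpha$ is the differential
with $s$ held fixed, and $\alpha'$ is the term containing $ds$. Since the
isotopy has compact support,
\[
|\alpha|\le CN,\qquad |\alpha'|\le C/R,
\]
with $C$ independent of $R$ and $t$. Since $f$ is holomorphic, for fixed $s$ we
have
\[
h\big(d(\psi_{ts}\circ f)\big)=\Jac(\psi_{ts})\,|df|^2 .
\]
The three nonconstant summands of $\Phi_t$ depend on orthogonal sets of
variables, and the Jacobians have a positive lower bound. So
$h(\alpha)\ge cN^2$ for a constant $c>0$.

On $\{|w|\ge R\}$, the function $N$ is large, and it follows that
$h(d\Phi_t)>0$. On $\{|w|\le R\}$ we have $\alpha'=0$, so $h(d\Phi_t)>0$ unless
$N=0$. At a point with $N=0$, the value of $\Phi_t$ is one of the nonzero
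numbers in \eqref{eq:eta}.
\end{proof}

\section{The real part}\label{sec:real}

The fixed set of $\phi$ is $\{y=\bar x,\ z\in\R^r\}$. Up to dilation,
$\R X(\delta)$ is therefore the projective closure of
\[
\{(x,z)\in\C^m\times\R^r:\ \re\psi_s(f(x))+G(z)=0\}.
\]
We study its preimage $\widetilde Y(\delta)$ in the sphere $S^{n+1}$.

\subsection{The case $r=0$}

Put
\[
g(x)=\re\psi_{s}(f(x)),\qquad s=\theta(\sqrt2\,|x|/R).
\]
Since $g=\re f$ outside a compact set, the formula
$P(x_0,x)=x_0^d\,g(x/x_0)$ defines a smooth homogeneous function on
$(\R\times\C^m)\setminus\{0\}$. It vanishes transversally on $S^{2m}$. Let
\[
U=\{P\ge0\}\cap S^{2m}.
\]

\begin{prop}\label{pr:U}
For large $R$, the manifold $U$ is connected and
$H_{m-1}(U)\cong\Gamma(\delta)$.
\end{prop}

\begin{proof}
As in the proof of Proposition~\ref{pr:sympl}, we have $|dg|\ge c|df|-C/R$, and
the error term is absent where $s=1$ identically. So $|dg|\to\infty$ at
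infinity, and the critical points of $g$ are those of $f$. At each of them, the
Hessian of $g$ is the real part of a nondegenerate complex quadratic form, and
so has index $m$. The function $g$ is positive at the critical point over $u_1$
and negative at the others.

Let $W^\pm$ be the closure of $\{\pm g\ge0\}$ in $\B$. It meets $\partial\B$ in
$E^\pm$. By Morse theory, up to homotopy,
\begin{itemize}
\item $W^+$ is obtained from $E^+$ by attaching one $m$-cell;
\item $W^-$ is obtained from $E^-$ by attaching $\mu-1$ cells of dimension $m$;
\item $\B$ is obtained from $W^-$ by attaching one $m$-cell.
\end{itemize}
Choose $T$ so that the isotopy is supported in $\{|u|<T\}$. For large $R$, the
thimble of $\gamma$, truncated at $\re f=T$, lies in the region where $s=1$.
Because $\psi(\gamma)$ is a horizontal ray, the restriction of $g$ to this disk
has a nondegenerate minimum at the center and no other critical point. So the
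cell of $W^+$ has class $\pm\delta$, and
\[
H_{m-1}(W^+)=\Lambda^+/\Z\delta.
\]
The group $H_m(W^-,E^-)$ embeds in $\Lambda^-$ with quotient $\Z$. Its elements
pair to zero with $\delta$, since they are represented on the opposite side of
$\{g=0\}$. Hence it is the annihilator $\delta^\perp$, and
\[
H_{m-1}(W^-)=\Lambda^-/\delta^\perp.
\]

Identify $\B$ with the hemisphere $\{x_0\ge0\}$. We have
$P(-x_0,-x)=(-1)^dP(x_0,x)$. Therefore $U$ is the union, along $E^+$, of $W^+$
and the antipodal image of $W^+$ (for even $d$) or of $W^-$ (for odd $d$). All
of these sets are connected, because $m\ge2$. The Mayer--Vietoris sequence gives
\[
H_{m-1}(U)=
\begin{cases}
\Lambda^+/(\Z\delta+\Z\,\iota\delta),& d\text{ even},\\
\Lambda^+/(\Z\delta+\iota(\delta^\perp)),& d\text{ odd}.
\end{cases}
\]
In the odd case, $v\mapsto\delta\cdot\iota v$ identifies
$\Lambda^+/\iota(\delta^\perp)$ with $\Z$, since $\delta$ is primitive and the
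pairing is perfect. In both cases we obtain the group \eqref{eq:gamma}.
\end{proof}

\subsection{Additional variables}

\begin{lem}\label{lem:join}
The hypersurface $\widetilde Y(\delta)$ divides $S^{n+1}$ into two regions,
possibly disconnected, one of which is homotopy equivalent to the join
$U*U_G$. Here $U*\varnothing=U$.
\end{lem}

\begin{proof}
We may assume $r>0$. First we remove the dependence of the cutoff on $z$. For
$\tau\in[0,1]$, put
\[
s_\tau=\theta\Big(\sqrt{2|x|^2+\tau|z|^2}\,\big/R\Big),\qquad
H_\tau(x,z)=\re\big(\psi_{s_\tau}(f(x))-f(x)\big).
\]
Let $P_\tau$ be the degree $d$ homogenization of $\re f+G+H_\tau$. Then
$\widetilde Y(\delta)$ is the zero set of $P_1$, while $P_0=P(x_0,x)+G(z)$.

The quantities $H_\tau$, $|dH_\tau|$, $|x|\,|d_xH_\tau|$ and $|z|\,|d_zH_\tau|$
are bounded uniformly in $\tau$. So the homogenization of $H_\tau$ and its first
derivatives are $O(|x_0|^{d-1})$. It follows that $P_\tau$ is a continuous family
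of $C^1$ functions on $S^{n+1}$.

Zero is a regular value of each $P_\tau$. Along $x_0=0$, this holds because
$\re F+G$ has no nonzero critical point. In the affine part, the estimate of
Proposition~\ref{pr:sympl} shows that the critical values are the nonzero
numbers $\re\psi(u_j)$. Hence $\{P_1>0\}$ and $\{P_0>0\}$ are homeomorphic.

Now work with cones. The set $\{P+G>0\}$ is covered by its two open subsets on
which $P>0$ and $G>0$, respectively. Scaling $z$ to zero retracts the first onto
$\{P>0\}\subset\R\times\C^m$. Scaling $(x_0,x)$ to zero retracts the second onto
$\{G>0\}\subset\R^r$. Their intersection is $\{P>0\}\times\{G>0\}$, and on it the
two retractions are the projections. So their union has the homotopy type of the
join.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:main}}

Let $\delta_k$ be as in Proposition~\ref{pr:tors}, and let $X_k=X(\delta_k)$. Put
$i=m-1$ if $U_G$ is empty, and $i=m$ otherwise. In the second case,
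$\widetilde H_0(U_G)$ is a nonzero free group. By Proposition~\ref{pr:U} and the
K\"unneth formula for joins, $\Gamma(\delta_k)$ is a direct summand of
$H_i(U*U_G)$.

Since $1\le i\le n-1$, the Mayer--Vietoris sequence for $S^{n+1}$ identifies
$H_i(\widetilde Y(\delta_k))$ with the direct sum of the $i$-th homology groups
of the two regions in Lemma~\ref{lem:join}. So the torsion subgroup of
$H_i(\widetilde Y(\delta_k))$ has order at least $k$.

The manifold $\widetilde Y(\delta_k)$ is a double cover of $\R X_k$. A closed
manifold has finitely many double covers, and its homotopy type determines the
set of their homotopy types. Hence the manifolds $\R X_k$ represent infinitely
many homotopy types. \qed

\section{Surfaces}\label{sec:surf}

Here we prove Theorem~\ref{tm:surf}. Write $d=2l$, where $l\ge4$. We use the
twist to produce a link in $\R P^3$. We then realize the boundary of its tubular
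neighborhood as the real part of a symplectic surface.

\subsection{The links}

Let $A(u,z)$ be a generic complex polynomial of degree $l$, monic in $u$. The
curve $\{A=0\}$ is nonsingular and transverse to the line at infinity. Its
projection to the $z$-line has $l(l-1)$ distinct simple branch points $b_i$, and
$b_i\ne\bar b_j$ for all $i,j$.

Let $\sigma_1,\dots,\sigma_{l-1}$ be the standard generators of the braid group
$B_l$, and let $\Delta_l^2$ be the full twist. There are disjoint paths from the
branch points to $+i\infty$ whose braid monodromies are, in order, the letters of
the word $(\sigma_1\cdots\sigma_{l-1})^l$; see \cite{Mo}. Keep eight of these
paths, with monodromies
\[
\sigma_1,\sigma_2,\sigma_1,\sigma_2,\sigma_1,\sigma_2,\ \sigma_1,\ \sigma_2 .
\]
The product of the first six is $\Delta_3^2$, which commutes with $\sigma_1$.
Use Hurwitz moves to pass the seventh entry to the left of the first six,
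conjugating each of them by $\sigma_1$. Then pass it back, leaving them
unchanged. This conjugates the seventh entry by $\Delta_3^2$, so it remains
$\sigma_1$. After $k$ repetitions, the second and eighth paths have monodromies
whose product is
\[
\beta_k=(\sigma_1^{-k}\sigma_2\sigma_1^{k})\,\sigma_2\in B_3\subset B_l .
\]
We take $k$ even, so that $\beta_k$ is a pure braid.

Choose a compactly supported isotopy $\psi_s$ of $\C$, from the identity to
$\psi$, such that the image under $\psi$ of the closed upper half-plane contains
these two paths in its interior and contains no other branch point. After a small
perturbation, we also have
\begin{equation}\label{eq:branch}
\psi^{-1}(b_i)\ne\overline{\psi^{-1}(b_j)}\qquad\text{for all } i,j.
\end{equation}
Let $L_k\subset\R P^3$ be the closure of
\[
\{(u,z)\in\C\times\R: A(u,\psi(z))=0\}.
\]

\begin{lem}\label{lem:links}
Each $L_k$ is a link with $l$ components. These links represent infinitely many
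classes modulo homeomorphisms of $\R P^3$.
\end{lem}

\begin{proof}
Use coordinates $[u:z:z_0]$ on $\R P^3$, with $u\in\C$. As $z\to\infty$, the
values of $u/(z+i)$ at the $l$ roots tend to distinct limits. So in this fiber
coordinate, the roots trace out a conjugate of $\beta_k^{\pm1}$ as $z$ runs around
$\R\cup\{\infty\}$. This proves the first assertion.

The preimage of $L_k$ in $S^3$ is a closed braid about the circle $z=z_0=0$. When
$(z,z_0)$ runs around the unit circle, the preceding loop is traversed twice,
while $z+iz_0$ makes one full turn. So the preimage is the closure of
$\beta_k^{\pm2}\Delta_l^{\pm2}$. It has the closure of
$\beta_k^{\pm2}\Delta_3^{\pm2}\in B_3$ as a sublink.

Let $\varrho:B_3\to SL_2(\Z)$ be the reduced Burau representation at $-1$. The
determinant of the closure of $\beta\in B_3$ is $|\det(I-\varrho(\beta))|$; see
\cite[Theorem 3.11]{Bi}. We have $\varrho(\Delta_3^2)=-I$. The matrix
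$\varrho(\beta_k)$ is the product of two transvections of the same sign, along
vectors with determinant $\pm k$. So its trace is $2-k^2$, and the sublink has
determinant
\[
\det\big(I+\varrho(\beta_k)^{\pm2}\big)=(\tr\varrho(\beta_k))^2=(k^2-2)^2 .
\]
These numbers are unbounded, whereas a given link has only finitely many
sublinks.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:surf}}

On $\C^3$, take $w=(u,v,z)$, the involution $\phi(w)=(\bar v,\bar u,\bar z)$, and
the metric
\[
|w|^2=|u|^2+|v|^2+K|z|^2,
\]
where $K\ge1$ will be chosen below. With $s=\theta(|w|/R)$ and $t\in[0,1]$, put
\[
A_1=A(u,\psi_{ts}(z)),\qquad A_2=A^*(v,\psi^*_{ts}(z)+\eta(t)).
\]
Here $\eta$ is a path with $\eta(0)=\eta(1)=0$, chosen so that no $z$ satisfies
both $\psi_t(z)=b_i$ and $\psi_t^*(z)+\eta(t)=\bar b_j$. Such a path exists by
\eqref{eq:branch} and general position. We claim that for large $K$, and then
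large $R$, the following hold for all $t$:
\begin{itemize}
\item[(a)] $h(dA_i)>0$ along $\{A_i=0\}$, for $i=1,2$;
\item[(b)] the Hermitian form
$(\lambda_1,\lambda_2)\mapsto h(\lambda_1dA_1+\lambda_2dA_2)$ is positive definite
along $\{A_1=A_2=0\}$.
\end{itemize}

Let $D_0\subset\C$ be a closed disk centered at the origin that contains the
support of the isotopy. Where $z\notin D_0$, both functions are holomorphic.
There (a) holds because the curve is nonsingular. By the choice of $\eta$, the
derivatives $\partial_uA_1$ and $\partial_vA_2$ do not both vanish at a common
zero. So $dA_1$ and $dA_2$ are independent, which gives (b).

Now let $z\in D_0$. On $\{A_1=0\}$, the coordinate $u$ is then bounded. With $s$
held fixed,
\[
h(dA_1)=|\partial_uA|^2+K^{-1}\Jac(\psi_{ts})\,|\partial_zA|^2\ \ge\ c/K,
\]
up to a common normalizing constant. The term containing $ds$ has norm $O(1/R)$.
This proves (a) for $A_1$ once $R$ is large compared with $K$, and the same
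argument applies to $A_2$.

The common zeros with $z\in D_0$ lie in a compact set independent of $K$ and $R$.
For large $R$, we have $s=1$ near this set. Consider the matrix of the form in
(b). Both diagonal entries are at least $c/K$. By the choice of $\eta$ and
compactness, at each point one of them is at least a constant $c'>0$. The
off-diagonal entries involve only the $z$ direction, so they are at most $C/K$ in
absolute value. The determinant is therefore at least $cc'/K-C^2/K^2$, which is
positive for large $K$. The claim follows.

Let $D$ be the ball of radius $2R$, and put
\[
Q=1+\kappa\big((uv)^l+z^{2l}\big),\qquad \Phi_t=A_1A_2-\varepsilon Q.
\]
We choose $\kappa>0$ so small that $Q$ has no zero in $D$. At a zero of $\Phi_t$
in $D$, the number $\varepsilon>0$ is then comparable to $|A_1A_2|$. Hence, as
$\varepsilon\to0$,
\[
d\Phi_t=A_2\,dA_1+A_1\,dA_2+o(|A_1|+|A_2|)
\]
uniformly. Using (b) near $\{A_1=A_2=0\}$ and (a) elsewhere, we see that
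$h(d\Phi_t)>0$ at all zeros in $D$ when $\varepsilon$ is small.

On the fixed set of $\phi$, we have $\Phi_1=|A_1|^2-\varepsilon Q$. The
homogenization of $Q$ is positive on $\R P^3$, and that of $A_1$ vanishes
transversally, exactly along $L_k$. So for small $\varepsilon$, the real zero set
of $\Phi_1$ bounds a tubular neighborhood of $L_k$.

Fix such an $\varepsilon$. The conclusions of the last two paragraphs persist if
$Q$ is replaced by a nearby family $Q_t$ of polynomials of degree $d$, with
$Q_1\circ\phi=\overline{Q_1}$. The discriminant has real codimension two, and real
polynomials are Zariski dense. So we can choose $Q_t$ such that all the projective
surfaces
\[
A(u,z)\,A^*(v,z+\eta(t))=\varepsilon Q_t
\]
are nonsingular. Lemma~\ref{lem:close} now gives a real symplectic surface of
degree $d$, whose real part consists of $l$ tori surrounding $L_k$.

Exactly one component of the complement of these tori has disconnected boundary.
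The others are solid tori with cores $L_k$. Thus the real part determines $L_k$ up
to homeomorphism of $\R P^3$, and Lemma~\ref{lem:links} completes the proof. \qed

\section{Examples}\label{sec:ex}

\subsection{The quintic}

Take $n=3$ and $d=5$, so that $m=2$ and $r=0$. The antipodal map exchanges the two
regions into which $\widetilde Y(\delta_k)$ divides $S^4$. By
Propositions~\ref{pr:tors} and~\ref{pr:U}, each region is connected and has first
homology $\Z/2k^2$. Therefore $\widetilde Y(\delta_k)$ is connected, and
\[
H_1(\widetilde Y(\delta_k))\cong\Z/2k^2\oplus\Z/2k^2 .
\]
The quotient $\R X_k$ is orientable, being a hypersurface of odd degree in
$\R P^4$. Hence it is a rational homology sphere. So the quintic threefold
contains Lagrangian rational homology spheres of infinitely many homotopy types,
each of which is the entire fixed locus of an anti-symplectic involution.

\subsection{Fano hypersurfaces}

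The manifold $X_{n,d}$ is Fano when $d\le n+1$. Theorem~\ref{tm:main} includes such
pairs for every $d\ge3$. The smallest are the fivefolds of degrees $4$, $5$ and
$6$, and the first cubic is the sevenfold. Thus monotonicity of the symplectic
form does not restore finiteness.

\section{Real structures}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Consider the anti-symplectic involutions $\phi$ of $(X_{n,d},\omega)$ that are
anti-holomorphic for some compatible integrable complex structure $J$. By
Theorem~\ref{tm:main}, it is enough to show that their fixed loci have only
finitely many homeomorphism types.

Normalize $[\omega]$ to be the hyperplane class. It is an integral K\"ahler class
for $J$, and so it is the Chern class of an ample line bundle $\mathcal L$. The
bundle
\[
\mathcal M=\mathcal L\otimes\phi^*\overline{\mathcal L}
\]
is holomorphic, has Chern class $2[\omega]$, and carries a natural real structure
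covering $\phi$. The Chern classes of $J$ depend only on $\omega$. By
Riemann--Roch, the Hilbert polynomial of $\mathcal M$ is therefore independent of
$J$ and $\phi$. Matsusaka's theorem \cite{Ma} provides an integer $q$, depending
only on this polynomial, such that $\mathcal M^q$ is very ample.

Hence $(X_{n,d},J,\phi)$ is a real subvariety of fixed degree $e$ in a projective
space of bounded dimension. Such a subvariety is cut out, as a set, by real forms
of degree $e$. Taking the sum of their squares, we see that the fixed locus of
$\phi$ is the zero set of a single real form of degree $2e$ in a bounded number of
variables. By semialgebraic triviality \cite[Section 9.3]{BCR}, these zero sets
have finitely many homeomorphism types.
\end{proof}

\end{document}
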